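\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{\bf On the degree of the set of divisors\\ with positive geometric defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a nonconstant entire curve in a projective manifold, and consider a very ample linear system of dimension $n$. We prove that the divisors whose geometric defect with respect to $f$ is at least $c$ lie on a hypersurface of degree at most $2n/c-n+1$ in the linear system. For hyperplanes and algebraically non-degenerate curves in $\P^n$, the bound improves to $(n+1)/c+O(c^{-1/2})$, uniformly in $f$. The constants $2n$ and $n+1$ are optimal in every dimension. Both bounds come from a Second Main Theorem with truncation level one.
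\end{abstract}

\noindent\textbf{\textit{Keywords:}} Nevanlinna theory, geometric defect, entire curve, interpolation.

\noindent\textbf{\textit{Mathematics Subject Classification 2020:}} 32H30, 14N20.

\section{Introduction}

Consider a complex projective manifold $X$ with a very ample line bundle $L$. Put $E:=H^0(X,L)$ and $n:=\dim\P(E)$, so that the divisors of $L$ are the points of $\P(E)$. Let $f:\C\to X$ be a nonconstant holomorphic curve, with characteristic function $T_f(r)$ relative to $L$.

For a function $\nu\ge0$ on $\C$ with closed discrete support, set
\[
N(r,\nu):=\int_1^r\sum_{|z|<t}\nu(z)\,\frac{dt}{t}\qquad(r>1).
\]
We write $N(r,Z)$ when $\nu$ is the indicator function of a set $Z$. If $D\in\P(E)$ does not contain $f(\C)$, the choices $\nu=\ord f^*D$ and $\nu=\min\{l,\ord f^*D\}$ give the counting functions $N_f(r,D)$ and $N^{[l]}_f(r,D)$. The \emph{geometric defect} of $D$ is
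\[
\delta_f^{[1]}(D):=\liminf_{r\to\infty}\bigg(1-\frac{N_f^{[1]}(r,D)}{T_f(r)}\bigg)\in[0,1].
\]

Cartan \cite{Cartan} proved that a linearly non-degenerate curve in $\P^n$ and $q$ hyperplanes in general position satisfy
\begin{equation}\label{cartan}
(q-n-1)T_f(r)\le\sum_{j=1}^qN_f^{[n]}(r,H_j)+S_f(r).
\end{equation}
Here and below, $S_f(r)$ is a term which is $o(T_f(r))$ outside a set of radii of finite measure. One expects that the truncation level can be lowered to $1$ when $f$ is algebraically non-degenerate. Guo, Hou and Xie \cite{GHX} have just proved this for $n=2$, as part of a sharp Second Main Theorem on surfaces. For $n\ge3$ the conjecture is open. Estimates with truncation $1$ are known in all dimensions for semi-abelian varieties \cite{NWY} and for general hypersurfaces of large degree \cite{BD,HVX}.

In support of the conjecture, Huynh and Vu \cite[Th.~1.1]{HV} showed that for transcendental $f$, the geometric defect vanishes outside a countable union of proper algebraic subsets of $\P(E)$. Their theorem gives no bound on the size of these subsets. We determine the size asymptotically. For $0<c<1$, put
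\[
\mathcal E_f(c):=\big\{D\in\P(E):\ f(\C)\not\subset D,\ \delta_f^{[1]}(D)\ge c\big\},
\]
and let $d_f(c)$ be the least degree of a nonzero homogeneous polynomial on $E$ which vanishes on $\mathcal E_f(c)$. This way of measuring an exceptional set is familiar from Bombieri's work \cite{Bombieri}. For $n=1$, $d_f(c)$ is the cardinality of $\mathcal E_f(c)$, and Nevanlinna's defect relation gives $d_f(c)\le2/c$. Throughout, $C_n$ denotes constants depending only on $n$.

\begin{theorem}\label{main}
Let $X,L,f$ be as above and let $0<c<1$.
\begin{enumerate}
\item[\rm(i)] We have
\[
d_f(c)\le\frac{2n}{c}-n+1.
\]
\item[\rm(ii)] If $(X,L)=(\P^n,\mathcal O(1))$ and $f$ is algebraically non-degenerate, then
\[
d_f(c)\le\frac{n+1}{c}+\frac{C_n}{\sqrt c}.
\]
\item[\rm(iii)] Both leading constants are optimal for every $n$. There are linearly non-degenerate transcendental curves $f_c:\C\to\P^n$ with $c\,d_{f_c}(c)\to2n$ as $c\to0$. For every $c$, there is an algebraically non-degenerate curve $f:\C\to\P^n$ with $d_f(c)\ge(n+1)/c-n$.
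\end{enumerate}
\end{theorem}

Letting $c=1/2,1/3,\ldots$ in (i) recovers the theorem of Huynh and Vu. Parts (ii) and (iii) show that Cartan's constant $n+1$ governs the geometric defects of algebraically non-degenerate curves in every dimension, and that linear non-degeneracy does not suffice for this when $n\ge2$. We do not prove the conjecture itself, and we do not know whether the term $C_n/\sqrt c$ can be replaced by a bounded one when $n\ge3$.

Theorem \ref{main} rests on a Second Main Theorem in which general position is replaced by an interpolation condition. Let $k\ge1$. A family of hyperplanes $H_1,\ldots,H_q$ of $\P^n$ is \emph{unisolvent of degree $k$} if $q=\binom{n+k}{n}$ and the corresponding points of the dual space lie on no hypersurface of degree $k$. Many members of such a family may pass through one point. A condition of this type with $k=2$ appears in the study of orbifold cotangent bundles \cite{DR}.

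\begin{theorem}\label{smt}
Let $H_1,\ldots,H_q$ be unisolvent of degree $k$, and let $f:\C\to\P^n$ be a nonconstant holomorphic curve contained in none of the $H_j$.
\begin{enumerate}
\item[\rm(i)] We have
\[
\Big(1-\frac{2n}{n+k}\Big)\,q\,T_f(r)\le\sum_{j=1}^qN_f^{[1]}(r,H_j)+S_f(r).
\]
\item[\rm(ii)] If $f$ is algebraically non-degenerate, then
\[
\Big(1-\frac{n+1}{n+k}-\frac{C_n}{k^{3/2}}\Big)\,q\,T_f(r)\le\sum_{j=1}^qN_f^{[1]}(r,H_j)+S_f(r).
\]
\end{enumerate}
\end{theorem}

For $n=1$, part (i) is exactly Nevanlinna's Second Main Theorem. Proposition \ref{ex1} shows that, for every $n$ and $k$, the factor in parentheses in (ii) cannot be made larger than $1-\frac{n+1}{n+k}$.

Let us describe the proofs. As in \cite{HV}, we use that tangency to a hyperplane is a condition of codimension $2$ on the first jet of $f$. For (i), we take polynomials of degree $k+1$ on the dual space which vanish at the points $H_j$, and restrict them to the space of hyperplanes tangent to $f$ at $z$. The determinant of this restriction plays the role of Cartan's Wronskian, but involves only first derivatives.

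For (ii), the Wronskian accounts for everything except a count of tangencies. We bound this count by auxiliary polynomials and random sampling. Both devices are borrowed from incidence geometry \cite{BS,CS,GK}; auxiliary polynomials for jet conditions of codimension $2$ also occur in \cite{NWY}. They do not suffice at the points where the tangent line of $f$ is an intersection of some of the $H_j$. There we apply the theorem of \cite{GHX} to the dual of a plane projection of $f$. This is our only use of that preprint. Part (i) of both theorems and Theorem \ref{main}(iii) are independent of it.

Section \ref{sec-tan} contains the two estimates on tangencies. Theorem \ref{smt} is proved in Section \ref{sec-smt}, and Theorem \ref{main} in Section \ref{sec-main}.

\section{Tangency points}\label{sec-tan}

From now on $E$ is the space of linear forms on $\C^{n+1}$, and $F:\C\to\C^{n+1}\setminus\{0\}$ is a holomorphic lift of $f:\C\to\P^n$. Thus $T_f(r)$ is the mean of $\log\|F\|$ on $|z|=r$, up to a bounded term. We use Jensen's formula, the First Main Theorem and the lemma on the logarithmic derivative freely; see \cite{NW}. In this section $n\ge2$ and $f$ is algebraically non-degenerate.

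We begin with some algebra. For an algebraic set $Y\subset\C^N$, let $h_Y(D)$ be the dimension of the space of restrictions to $Y$ of polynomials of degree at most $D$. If $Y$ has pure dimension $e$, then Chardin's inequality \cite{Chardin} states that
\begin{equation}\label{chardin}
h_Y(D)\le\deg Y\binom{D+e}{e}.
\end{equation}
Part (b) of the next lemma is a weak form of a theorem of Chardin and Philippon \cite{CP}.

\begin{lemma}\label{alg}
Let $Y\subset\C^N$ be an irreducible component of the zero set of a family of polynomials of degree at most $\delta$. Let $e$ be its dimension and $s:=N-e$.
\begin{enumerate}
\item[\rm(a)] There are polynomials $P_1,\ldots,P_s$ of degree at most $s\delta$ which vanish on $Y$ and have independent differentials at a general point of $Y$.
\item[\rm(b)] For $D\ge s^2\delta$, we have $h_Y(D)\ge\deg Y\binom{D-s^2\delta+e}{e}$.
\end{enumerate}
\end{lemma}

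\begin{proof}
The case $s=0$ is trivial, so let $s\ge1$. The homogenized equations generate an ideal sheaf $\mathfrak a$ on $\P^N$ such that $\mathfrak a(\delta)$ is globally generated. Let $\lambda$ be the log canonical threshold of $\mathfrak a$ at the generic point of $Y$, and let $\mathcal J$ be the multiplier ideal of $\mathfrak a^\lambda$. Since $\mathfrak a$ vanishes on $Y$, we have $\lambda\le s$. The multiplier ideal of a log canonical pair is radical, so $\mathcal J$ is the ideal of $Y$ near a general point of $Y$.

Nadel's vanishing theorem \cite[Sec.~9.4]{Laz} gives $H^i(\P^N,\mathcal J(d))=0$ for $i>0$ and $d+N+1>\lambda\delta$. Hence $\mathcal J$ is $s\delta$-regular, and $\mathcal J(s\delta)$ is globally generated. This proves (a).

Choose affine coordinates $(u,v)\in\C^e\times\C^s$ such that $\{u=0\}$ meets $Y$ transversally in $\deg Y$ points $(0,v_\alpha)$, at each of which the $dP_i$ are independent. With $P=(P_1,\ldots,P_s)$, the matrix $\partial P/\partial v$ is invertible at these points. Write
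\[
P(0,v)=M_\alpha(v)(v-v_\alpha),
\]
where $M_\alpha$ is an $s\times s$ matrix of polynomials of degree less than $s\delta$. Then $B_\alpha:=\det M_\alpha$ has degree at most $s^2\delta$, is nonzero at $v_\alpha$, and vanishes at $v_\beta$ for $\beta\ne\alpha$. Near the points $(0,v_\beta)$, the variety $Y$ consists of graphs $v=v_\beta(u)$, and the matrix $\big(B_\alpha(v_\beta(u))\big)$ is invertible for small $u$. So the $B_\alpha|_Y$ are linearly independent over $\C[u]$. Multiplying them by the monomials in $u$ of degree at most $D-s^2\delta$ gives (b).
\end{proof}

The first estimate counts a point only once, however many of the given hyperplanes are tangent to $f$ there.

\begin{proposition}\label{union}
Let $H_1,\ldots,H_m$ be any hyperplanes, and let $Z$ be the set of $z\in\C$ such that $\ord_zf^*H_j\ge2$ for some $j$. Then
\[
N(r,Z)\le C_n\sqrt m\,T_f(r)+S_f(r).
\]
\end{proposition}

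\begin{proof}
Choose a hyperplane at infinity which differs from the $H_j$ and misses the countable set $f(Z)$. Let $\varphi=(\varphi_1,\ldots,\varphi_n)$ be the affine coordinates of $f$, and put $\gamma:=(\varphi,\varphi')$. This is a meromorphic curve in $\C^{2n}$, holomorphic near $Z$. Denote the coordinates of $\C^{2n}$ by $(x,y)$ and put $\pi(x,y):=x$. Let $\ell_j$ be an affine equation of $H_j$ with linear part $\ell_j^0$, and set
\[
\widehat H_j:=\{\ell_j(x)=\ell_j^0(y)=0\}.
\]
Then $\gamma(Z)\subset\bigcup_j\widehat H_j$.

It suffices to find a polynomial $Q$ of degree at most $C_n\sqrt m$ which vanishes on $\gamma(Z)$ and satisfies $Q\circ\gamma\not\equiv0$. Indeed, $T(r,\varphi_i)\le T_f(r)+O(1)$ and $T(r,\varphi_i')\le2T_f(r)+S_f(r)$, so that
\[
N(r,Z)\le T(r,Q\circ\gamma)+O(1)\le3n\deg Q\cdot T_f(r)+S_f(r).
\]

\emph{Step 1: a variety containing $\gamma$.} Let $K$ be a large integer depending only on $n$, to be fixed below, and put $\delta_i:=K^i\lceil\sqrt m\rceil$. Let $V_i$ be the common zero set of the polynomials of degree at most $\delta_i$ which vanish along $\gamma$. The Zariski closure of $\gamma$ is irreducible, so some component of $V_i$ contains it. Let $e_i$ be the largest dimension of such a component.

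The sequence $(e_i)$ is nonincreasing. Since $\varphi$ is Zariski dense in $\C^n$, we have $n\le e_i\le2n$. Hence $e_i=e_{i+1}=:e$ for some $i\le n$. Let $Y$ be an $e$-dimensional component of $V_{i+1}$ containing $\gamma$. It is also a component of $V_i$. Put $\delta:=\delta_i$ and $s:=2n-e\le n$. Then Lemma \ref{alg} applies to $Y$ and $\delta$. Moreover, since $Y\subset V_{i+1}$,
\begin{equation}\label{gap}
\deg Q\le K\delta\ \text{ and }\ Q|_Y\not\equiv0\quad\Longrightarrow\quad Q\circ\gamma\not\equiv0.
\end{equation}

\emph{Step 2: a Jacobian.} Take $P_1,\ldots,P_s$ as in Lemma \ref{alg}. The map $\pi|_Y$ is dominant, hence a submersion at a general point. Therefore some $s\times s$ minor $Q_1$ of $\partial P/\partial y$ does not vanish identically on $Y$. (If $s=0$, take $Q_1=1$.) We have $\deg Q_1\le n^2\delta$. Near any point of $Y$ where $Q_1\ne0$, the variety $Y$ coincides with the manifold $\{P=0\}$, and $\pi|_Y$ is a submersion.

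Suppose that $\gamma(z)\in\widehat H_j$ and $Q_1(\gamma(z))\ne0$. We claim that every component of $Y\cap\widehat H_j$ through $\gamma(z)$ has dimension $e-2$. Near $\gamma(z)$, the function $\ell_j(x)$ is a reduced equation of a smooth hypersurface of $Y$. If the claim fails, $\ell_j^0(y)$ vanishes on this hypersurface germ. Then $\ell_j^0(y)=w\,\ell_j(x)$ for a holomorphic germ $w$ on $Y$. The function $\psi:=\ell_j(\varphi)$ thus satisfies
\[
\psi'=(w\circ\gamma)\,\psi,\qquad\psi(z)=0.
\]
It follows that $\psi\equiv0$, contrary to the non-degeneracy of $f$. The claim is proved.

\emph{Step 3: a dimension count.} Let $Y'$ be the union of the $(e-2)$-dimensional components of all the sets $Y\cap\widehat H_j$. B\'ezout's inequality gives $\deg Y'\le m\deg Y\le\delta^2\deg Y$. Take $D=K'\delta$ with an integer $K'\ge2n^2$. By \eqref{chardin} and Lemma \ref{alg},
\[
h_{Y'}(D)\le\delta^2(2D)^{e-2}\deg Y,\qquad h_Y(D)\ge\frac{(D/2)^e}{e!}\deg Y.
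\]
If $K'$ is large in terms of $n$ alone, then $h_{Y'}(D)<h_Y(D)$. So some polynomial $Q_2$ of degree at most $D$ vanishes on $Y'$ but not on $Y$.

Fix $K:=n^2+K'$ and put $Q:=Q_1Q_2$. By Step 2, $Q$ vanishes on $\gamma(Z)$, and by \eqref{gap}, $Q\circ\gamma\not\equiv0$. Its degree is at most $K^{n+1}\lceil\sqrt m\rceil$, as required.
\end{proof}

The second estimate concerns the points where the tangent line itself is prescribed. We need the following case of \cite[Th.~1.1]{GHX}, with empty boundary divisor.

\begin{theorem}[Guo--Hou--Xie]\label{ghx}
Let $M$ be a smooth projective surface, $A$ an ample line bundle on $M$, and $g:\C\to M$ a Zariski dense holomorphic curve. Then $T_g(r,K_M)\le o(T_g(r,A))$ outside a set of radii of finite measure.
\end{theorem}

Let $g:\C\to\P^2$ be Zariski dense and let $B\subset\P^2$ be finite. Apply the theorem to the lift of $g$ to the blowup of $B$. The canonical class of the blowup is the sum of the exceptional curves minus three times the class of a line, and the characteristic of the lift is $O(T_g(r))$. By the First Main Theorem for the exceptional curves,
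\begin{equation}\label{points}
N(r,g^{-1}(B))\le3T_g(r)+S_g(r).
\end{equation}

For $z\in\C$, let $0=\nu_0(z)<\nu_1(z)<\cdots<\nu_n(z)$ be the values of $\ord_za(F)$ for $a\in E\setminus\{0\}$. The subspace
\[
E_s(z):=\{a\in E:\ \ord_za(F)\ge\nu_s(z)\}
\]
has dimension $n+1-s$. In particular, $E_2(z)$ consists of the forms which vanish on the tangent line of $f$ at $z$. It is the annihilator of the plane $[F\wedge F'](z)$, where $[F\wedge F']$ is extended across the zeros of $F\wedge F'$. So it depends holomorphically on $z$.

\begin{proposition}\label{lines}
Let $\mathcal B$ be a finite set of $(n-1)$-dimensional subspaces of $E$. Then
\[
N\big(r,\{z:E_2(z)\in\mathcal B\}\big)\le6T_f(r)+S_f(r).
\]
\end{proposition}

\begin{proof}
Choose a $3$-dimensional subspace $E'\subset E$ which meets each member of $\mathcal B$ in dimension one. Let $\overline F:\C\to\C^3$ be obtained by evaluating a basis of $E'$ on $F$. The plane curve $[\overline F]$ is Zariski dense. The cross product $G:=\overline F\times\overline F'$ defines its dual curve $g=[G]:\C\to\P(E')$. The entries of $G$ have the form
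\[
\overline F_i\overline F_j\big(\overline F_j'/\overline F_j-\overline F_i'/\overline F_i\big),
\]
so $T_g(r)\le2T_f(r)+S_f(r)$.

We have $\overline F\cdot G=\overline F\cdot G'=0$. If $g$ were constant, $[\overline F]$ would lie in a line. If $g$ were nonconstant with image in an algebraic curve, $[\overline F]$ would lie in the dual of that curve. Hence $g$ is Zariski dense.

Finally, $g(z)\in\P(E_2(z)\cap E')$ for general $z$, and by continuity for all $z$. So $g$ maps the set in the statement into a finite set, and \eqref{points} applies.
\end{proof}

\section{Proof of Theorem \ref{smt}}\label{sec-smt}

For $n=1$ both parts follow from Nevanlinna's Second Main Theorem, so we assume $n\ge2$. Write $H_j=\{a_j=0\}$ with $a_j\in E$ of norm one, and put
\[
F_j:=a_j(F),\qquad b:=\binom{n+k-1}{n-1}=\frac{n}{n+k}\,q.
\]
Let $\mathcal P_l$ be the space of homogeneous polynomials of degree $l$ on $E$. A vector $x\in\C^{n+1}$ is viewed as the element $a\mapsto a(x)$ of $\mathcal P_1$.

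Unisolvence means that evaluation at $a_1,\ldots,a_q$ is an isomorphism $\mathcal P_k\to\C^q$. In particular the $a_j$ span $E$. The $a_j$ lying in a subspace $V\subset E$ impose independent conditions on the forms of degree $k$ on $V$. Hence
\begin{equation}\label{flats}
\#\{j:a_j\in V\}\le\binom{i+k-1}{k}\le\frac bn\,i\qquad\text{if }1\le i=\dim V\le n.
\end{equation}
The second inequality holds because $\frac1i\binom{i+k-1}{k}$ is nondecreasing in $i$. Taking $i=n$, we see that no point of $\P^n$ lies on more than $b$ of the $H_j$.

We now construct the determinant used in part (i). For $\xi=x\wedge y$ and $a\in E$, write $\iota_a\xi:=a(x)y-a(y)x$.

\begin{lemma}\label{det}
Let $x_0\wedge y_0\ne0$, with $a_j(x_0)\ne0$ for all $j$. There are a homogeneous polynomial $\Delta$ of degree $b$ on $\bigwedge^2\C^{n+1}$ and a constant $C$ such that $\Delta(x_0\wedge y_0)\ne0$ and
\begin{equation}\label{detbound}
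|\Delta(\xi)|\le C\prod_{j\in J}\|\iota_{a_j}\xi\|
\end{equation}
for every decomposable $\xi$ and every set $J$ of $b$ indices.
\end{lemma}

\begin{proof}
A decomposable $\xi=x\wedge y\ne0$ determines the subspace $\Sigma=\{a:a(x)=a(y)=0\}$ of $E$. These subspaces form a Grassmannian $\mathbb G$ with Pl\"ucker coordinates $\xi$. Let $\mathcal S$ be its tautological bundle, of rank $n-1$. Taking $x,y$ orthonormal shows that
\[
\dist(a_j,\Sigma)=\|\iota_{a_j}\xi\|/\|\xi\|\le1.
\]

Let $I\subset\mathcal P_{k+1}$ be the space of polynomials vanishing at all the $a_j$, and let $\Sigma_0$ correspond to $x_0\wedge y_0$. Given $P\in\mathcal P_{k+1}$, there is $R\in\mathcal P_k$ with $R(a_j)=P(a_j)/a_j(x_0)$ for all $j$. Then $P-x_0R$ belongs to $I$ and agrees with $P$ on $\Sigma_0$. So restriction maps $I$ onto $\Sym^{k+1}\Sigma_0^*$. Choose a subspace $U\subset I$ on which this restriction is an isomorphism.

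Restriction to a variable $\Sigma$ gives a map $U\otimes\mathcal O_{\mathbb G}\to\Sym^{k+1}\mathcal S^*$ between bundles of the same rank. Its determinant is a section of
\[
\det\Sym^{k+1}\mathcal S^*=(\det\mathcal S^*)^{\otimes\binom{n+k-1}{n-1}}=\mathcal O_{\mathbb G}(b).
\]
As $\mathbb G$ is projectively normal, this section is given by a polynomial $\Delta$ of degree $b$. By construction, $\Delta(x_0\wedge y_0)\ne0$.

We claim that
\begin{equation}\label{detdist}
\frac{|\Delta(\xi)|}{\|\xi\|^b}\le C\prod_{j=1}^q\dist(a_j,\Sigma).
\end{equation}
By compactness, it suffices to prove this near a given $\Sigma_1\in\mathbb G$. Let $J_1:=\{j:a_j\in\Sigma_1\}$, and let $a_j^\Sigma$ be the orthogonal projection of $a_j$ to $\Sigma$. The evaluations at $a_j^\Sigma$, for $j\in J_1$, are continuous sections of the dual of $\Sym^{k+1}\mathcal S^*$. They are independent at $\Sigma_1$, since the $a_j$ impose independent conditions in degree $k$, and hence in degree $k+1$. Complete them to a continuous local frame.

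In this frame, the row of index $j\in J_1$ of our map consists of the numbers $P(a_j^\Sigma)$, where $P$ runs through a basis of $U$. Since $P(a_j)=0$, this row is $O(\dist(a_j,\Sigma))$. The other rows are bounded, and for $j\notin J_1$ the distances are bounded below near $\Sigma_1$. This proves \eqref{detdist}. Dropping the factors with $j\notin J$ gives \eqref{detbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smt}\,\rm(i)]
Choose $z_0$ at which $F\wedge F'$ and all the $F_j$ are nonzero. Apply Lemma \ref{det} with $x_0=F(z_0)$ and $y_0=F'(z_0)$. The entire function $h:=\Delta(F\wedge F')$ is not identically zero, and for every set $J$ of $b$ indices,
\begin{equation}\label{hbound}
|h|\le C\prod_{j\in J}\|F_jF'-F_j'F\|.
\end{equation}
Given $z$, we may choose $J$ to contain every $j$ with $F_j(z)=0$. Therefore
\begin{equation}\label{hord}
\ord_zh\ge\sum_{j=1}^q(\ord_zF_j-1)^+.
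\end{equation}

Put $\Phi:=\max_{i,j}|F_i'/F_i-F_j'/F_j|$. Since the $a_i$ span $E$, we have
\[
\|F_jF'-F_j'F\|\le C\max_i|F_jF_i'-F_j'F_i|\le C\,|F_j|\,\|F\|\,\Phi.
\]
By compactness of $\P^n$, there is $\eta>0$ such that at each $z$ at most $b$ indices satisfy $|F_j(z)|<\eta\|F(z)\|$. Choose $J$ in \eqref{hbound} to contain them. We obtain
\[
\|F\|^{q-2b}\,|h|\le C\,\Phi^b\prod_{j=1}^q|F_j|.
\]
Take logarithms and average over $|z|=r$. The mean of $\log^+\Phi$ is $S_f(r)$ by the lemma on the logarithmic derivative; it is bounded if $f$ is rational. Jensen's formula and \eqref{hord} give
\[
(q-2b)T_f(r)\le\sum_jN_f(r,H_j)-N(r,\ord h)+S_f(r)\le\sum_jN_f^{[1]}(r,H_j)+S_f(r).\qedhere
\]
\end{proof}

Assume from now on that $f$ is algebraically non-degenerate. Let
\[
\tau(z):=\#\{j:\ a_j\in E_2(z)\}
\]
be the number of hyperplanes $H_j$ which contain the tangent line of $f$ at $z$.

\begin{lemma}\label{wronsk}
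We have
\[
\sum_{j=1}^q\big(T_f(r)-N_f^{[1]}(r,H_j)\big)\le\frac{n+1}{n}\,b\,T_f(r)+(n-1)N(r,\tau)+S_f(r).
\]
\end{lemma}

\begin{proof}
Let $W$ be the Wronskian of $F$, and put $\lambda_j:=\log(\|F\|/|F_j|)\ge0$. We use the general form of Cartan's theorem \cite{Ru,Vojta}:
\begin{equation}\label{general}
\int_0^{2\pi}\max_K\sum_{j\in K}\lambda_j(re^{i\theta})\,\frac{d\theta}{2\pi}+N(r,\ord W)\le(n+1)T_f(r)+S_f(r),
\end{equation}
where $K$ runs through the sets of indices for which $(a_j)_{j\in K}$ is a basis of $E$. It follows from Jensen's formula and the estimate $m(r,W/\prod_{j\in K}F_j)=S_f(r)$ for each $K$.

There is a constant $t_0$ such that $\min_{j\in K}\lambda_j\le t_0$ everywhere, for every such $K$. Fix $z$, and select a basis $K$ greedily, in decreasing order of $\lambda_j(z)$. For $t>t_0$, the $a_j$ with $\lambda_j(z)>t$ span a proper subspace of $E$, whose dimension is $\#\{j\in K:\lambda_j(z)>t\}$. Applying \eqref{flats} and integrating in $t$, we get
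\begin{equation}\label{prox}
\sum_{j=1}^q\lambda_j\le\frac bn\max_K\sum_{j\in K}\lambda_j+qt_0.
\end{equation}

We turn to the multiplicities at $z$. For $1\le s\le n$, put
\[
q_s:=\#\{j:a_j\in E_s(z)\},\qquad\rho_s:=\nu_s(z)-\nu_{s-1}(z)-1\ge0.
\]
Then $\ord_zW=\sum_s(\nu_s(z)-s)=\sum_s(n+1-s)\rho_s$. By \eqref{flats}, $q_s\le\frac bn(n+1-s)$. Also $q_s\le\tau(z)$ for $s\ge2$. Hence
\begin{equation}\label{mult}
\sum_{j=1}^q(\ord_zF_j-1)^+=\sum_{s=1}^nq_s(\rho_s+1)-q_1\le\frac bn\ord_zW+(n-1)\tau(z).
\end{equation}
By the First Main Theorem, $T_f(r)-N_f^{[1]}(r,H_j)$ is the mean of $\lambda_j$ on $|z|=r$ plus $N(r,(\ord F_j-1)^+)$, up to a bounded term. The lemma now follows from \eqref{general}, \eqref{prox} and \eqref{mult}.
\end{proof}

\begin{lemma}\label{tau}
We have $N(r,\tau)\le C_n\,q\,k^{-3/2}\,T_f(r)+S_f(r)$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_1+\tau_2$, where $\tau_1$ is the restriction of $\tau$ to the points $z$ at which $E_2(z)$ is spanned by the $a_j$ that it contains. Only finitely many subspaces arise in this way. By \eqref{flats}, $\tau_1\le\binom{n+k-2}{k}\le n^2qk^{-2}$. So Proposition \ref{lines} gives
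\[
N(r,\tau_1)\le6n^2qk^{-2}\,T_f(r)+S_f(r).
\]

If $n=2$, then $\tau_2=0$ and we are done. Let $n\ge3$. At the remaining points, the $a_j$ in $E_2(z)$ span a space of dimension at most $n-2$. Therefore
\[
\tau_2\le p:=\binom{n+k-3}{k}\le n^3qk^{-3}.
\]
Choose a random set $J\subset\{1,\ldots,q\}$ by keeping each index independently with probability $1/p$. Let $Z_J$ be the set of $z$ with $\ord_zF_j\ge2$ for some $j\in J$. If $a_j\in E_2(z)$, then $\ord_zF_j\ge2$. So the probability that $z\in Z_J$ is at least
\[
1-(1-1/p)^{\tau_2(z)}\ge\frac{\tau_2(z)}{2p}.
\]
Apply Proposition \ref{union} to each of the finitely many sets $J$ and take expectations. Since the expectation of $\sqrt{\#J}$ is at most $\sqrt{q/p}$, we obtain
\[
N(r,\tau_2)\le2C_n\sqrt{pq}\;T_f(r)+S_f(r)\le2C_nn^{3/2}qk^{-3/2}\,T_f(r)+S_f(r).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{smt}]
Since $\frac{n+1}{n}b=\frac{n+1}{n+k}q$, part (ii) follows from Lemmas \ref{wronsk} and \ref{tau}.
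\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

The sections of $L$ embed $X$ in $\P^n$ and turn the divisors of $L$ into hyperplane sections. So we may take $X=\P^n$.

Suppose that $d_f(c)>k\ge1$. Then the evaluations at the points of $\mathcal E_f(c)$ span the dual of $\mathcal P_k$. Extracting a basis, we find in $\mathcal E_f(c)$ a family which is unisolvent of degree $k$. The geometric defects of its members add up to at least $qc$. Theorem \ref{smt}(i) gives $c\le2n/(n+k)$. This is false for $k=\lfloor2n/c\rfloor-n+1$, which proves (i).

If $f$ is algebraically non-degenerate, Theorem \ref{smt}(ii) gives in the same way
\[
ck<n+1+C_nk^{-1/2}.
\]
For $k=\lceil(n+1)/c+C_n/\sqrt c\,\rceil$ we have $k\ge1/c$, and hence $ck\ge n+1+C_n\sqrt c\ge n+1+C_nk^{-1/2}$. So $d_f(c)\le k$ for this $k$. This proves (ii), after increasing $C_n$ by one.

It remains to construct the curves in (iii). The first construction is of Hermite--Pad\'e type; compare Mahler's perfect systems \cite{Mahler}.

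\begin{proposition}\label{ex1}
Let $n,k\ge1$ and $0<c<\frac{n+1}{n+k}$. There is an algebraically non-degenerate curve $f:\C\to\P^n$ such that $\mathcal E_f(c)$ contains a family which is unisolvent of degree $k$.
\end{proposition}

\begin{proof}
Put $N:=n+k$. Take $x_1,\ldots,x_N\in\C^{n+1}$, any $n+1$ of which are independent. For each set $I$ of $n$ indices, let $H_I$ be the hyperplane spanned by the $x_\alpha$ with $\alpha\in I$. The polynomial $\prod_{\alpha\notin I}x_\alpha\in\mathcal P_k$ is nonzero at $H_I$ and vanishes at every other $H_{I'}$. So these $\binom Nn$ hyperplanes are unisolvent of degree $k$.

Fix distinct nonzero numbers $t_1,\ldots,t_N$ and an integer $M\ge2$. Let $\mathcal M\subset\C[t]^{n+1}$ be the submodule of vectors $P$ such that
\[
a(P)\equiv0\pmod{(t-t_\alpha)^M}\quad\text{whenever }a\in E,\ 1\le\alpha\le N,\ a(x_\alpha)=0.
\]
By the Chinese remainder theorem, $\mathcal M$ has codimension $nNM$ over $\C$. It is free of rank $n+1$. Let $A(t)$ be a matrix whose columns form a basis of $\mathcal M$ with the least possible sum of degrees. By minimality, the leading coefficient vectors of the columns are independent. So the degrees of the columns add up to $\deg\det A=nNM$. Moreover $A(t_\alpha)\ne0$, because $\mathcal M$ contains $\prod_{\beta\ne\alpha}(t-t_\beta)^Mx_\alpha$.

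We claim that every nonzero $P\in\mathcal M$ satisfies
\begin{equation}\label{lowdeg}
\deg P\ge\frac{nN}{n+1}(M-1).
\end{equation}
Let $V$ be the span of the values of $P$, and let $i:=\dim V$. The Wronskian of the coordinates of $P$ in a basis of $V$ is nonzero and has degree at most $i\deg P$. If $x_\alpha\notin V$, all $i$ coordinates vanish to order at least $M$ at $t_\alpha$. If $x_\alpha\in V$, this holds for $i-1$ coordinates in a suitable basis. The order of the Wronskian at $t_\alpha$ is thus at least $iM$ in the first case and at least $(i-1)(M-1)$ in the second. Hence
\[
i\deg P\ge(M-1)\big(iN-\#\{\alpha:x_\alpha\in V\}\big).
\]
For $i=n+1$ this is \eqref{lowdeg}. For $i\le n$, at most $i$ of the $x_\alpha$ lie in $V$, so $\deg P\ge(M-1)(N-1)$. This implies \eqref{lowdeg} because $N\ge n+1$.

Consequently, the largest degree $d$ of a column of $A$ satisfies
\[
d\le nNM-n\cdot\frac{nN}{n+1}(M-1)=\frac{nN}{n+1}(M+n).
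\]

Choose $\mu_1,\ldots,\mu_n\in\C$ linearly independent over $\mathbb Q$, and define
\[
u(z):=(1,e^{\mu_1z},\ldots,e^{\mu_nz}),\qquad f(z):=\big[A(e^{z^2})\,u(z)\big].
\]
The functions $e^{z^2},e^{\mu_1z},\ldots,e^{\mu_nz}$ are algebraically independent and $\det A\not\equiv0$. So $f$ is algebraically non-degenerate. Also $T_f(r)\le d\,r^2/\pi+O(r)$.

The set $\{e^{z^2}=t_\alpha\}$ has counting function $r^2/\pi+O(\log r)$. Its points with $A(t_\alpha)u(z)=0$ contribute only $O(r)$, since they are zeros of a nonzero function of exponential type. At each of its other points, $\ord_zf^*H_I\ge M$ whenever $\alpha\in I$. Therefore
\[
N_f(r,H_I)-N_f^{[1]}(r,H_I)\ge n(M-1)\frac{r^2}{\pi}-O(r).
\]
By the First Main Theorem,
\[
\delta_f^{[1]}(H_I)\ge\frac{n(M-1)}{d}\ge\frac{n+1}{N}\cdot\frac{M-1}{M+n}.
\]
This exceeds $c$ when $M$ is large.
\end{proof}

The second construction uses the hyperplanes which are tangent to a rational curve at $n$ points.

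\begin{proposition}\label{ex2}
For $d>2n$, there are linearly non-degenerate transcendental curves $g_d:\C\to\P^n$ such that $d_{g_d}(n/d)\ge2d-o(d)$ as $d\to\infty$.
\end{proposition}

\begin{proof}
In the space $\P^d$ of binary forms of degree $d$, let $\mathcal Z$ be the set of forms with at most $d-n$ distinct roots. It has dimension $d-n$. It contains the image of the map
\[
\P^n\times\P^{d-2n}\to\P^d,\qquad(A,B)\mapsto A^2B.
\]
This map is birational onto its image, which therefore has dimension $d-n$ and degree $2^n\binom{d-n}{n}$.

Take for $E$ a general $(n+1)$-dimensional space of binary forms of degree $d$. It has no base point, and $\Gamma:=\mathcal Z\cap\P(E)$ is finite, with $\#\Gamma\ge2^n\binom{d-n}{n}$. Let $g_d$ be the composition of $z\mapsto[1:e^z]$ with the map $\P^1\to\P^n$ defined by $E$. Then $T_{g_d}(r)=d\,r/\pi+O(1)$, while $N^{[1]}_{g_d}(r,H)\le(d-n)r/\pi+O(1)$ for $H\in\Gamma$. So $\Gamma\subset\mathcal E_{g_d}(n/d)$.

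A form $P(x,y)$ lies in $\mathcal Z$ exactly when its two partial derivatives have a common factor of degree $n$. Equivalently, the map
\[
(U,V)\mapsto U\,\partial_xP+V\,\partial_yP
\]
is not injective on pairs of forms of degree $d-1-n$. Thus $\Gamma$ is the zero set of the ideal sheaf $\mathcal I$ of maximal minors of a $(2d-1-n)\times(2d-2n)$ matrix of linear forms on $\P(E)$. This zero set has the expected codimension $n$. Hence the Eagon--Northcott complex \cite[Th.~A2.10]{Eisenbud} is a linear resolution of $\mathcal I$, and $\mathcal I$ is $(2d-2n)$-regular. In particular $H^1(\mathcal I(2d))=0$, so the points of $\Gamma$ impose independent conditions on $\mathcal P_{2d}$.

If a nonzero form of degree $l\le2d$ vanishes on $\Gamma$, then so do its multiples of degree $2d$. It follows that
\[
\binom{n+2d-l}{n}\le\binom{n+2d}{n}-2^n\binom{d-n}{n}=O(d^{n-1}).
\]
Therefore $2d-l=O(d^{1-1/n})$.
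\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
For small $c$, put $f_c:=g_d$ with $d=\lfloor n/c\rfloor$. Then $n/d\ge c$, so Proposition \ref{ex2} and part (i) give $c\,d_{f_c}(c)\to2n$.

For any $0<c<1$, put $k:=\lceil(n+1)/c\rceil-n-1$. Then $k\ge1$ and $c<\frac{n+1}{n+k}$. The curve of Proposition \ref{ex1} satisfies $d_f(c)\ge k+1\ge(n+1)/c-n$. This proves (iii).
\end{proof}

\end{document}
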